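\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\title{Exactly Solvable Non-Hermitian Dyson Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the random band operator $(H\psi)_n=p_n\psi_{n+m}+(1-p_n)\psi_{n-l}$, whose independent amplitudes $p_n$ follow the beta distribution over the complex numbers. For all coprime $l$, $m$ and all parameters of this distribution, the limiting eigenvalue density in the complex plane is computed exactly, together with all $l+m$ Lyapunov exponents. The answer is expressed through determinants of hypergeometric functions of the complex field, and it comes from the evaluation of an integral over the complex Grassmannian. A planar analogue of the Dyson singularity is found in the limit $E\to0$.
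\end{abstract}

\section{Introduction}

Exact results on disordered chains go back to Dyson \cite{Dyson}. He found the density of states $\rho(E)$ of the equation
\[
x_n\psi_{n+1}+x_{n-1}\psi_{n-1}=E\psi_n
\]
with independent gamma distributed $x_n^2$, and discovered its singularity
\begin{equation}\label{dyson}
\rho(E)\sim\frac{\rm const}{|E|\,\big|\log|E|\big|^{3}},\qquad E\to0 .
\end{equation}
A short list of other solvable Hermitian chains has been collected since then, such as Lloyd's model with a Cauchy potential \cite{Lloyd}. Usually one finds an explicit invariant measure of the transfer matrices, computes from it the Lyapunov exponent $\gamma(E)$ (see, e.g., \cite{CL,MTW}), and then uses the Thouless formula \cite{Thouless}
\begin{equation}\label{thouless}
\gamma(E)=\int\log|E-E'|\,\rho(\dd E')+{\rm const}.
\end{equation}

Non-Hermitian chains were brought to attention by Hatano and Nelson \cite{HN}. In their model the eigenvalues concentrate on curves, which are known explicitly for the Cauchy potential \cite{GK98}. The same happens in the solvable ``one-way'' models of Feinberg and Zee \cite{FZ}. The picture changes when the particle hops in both directions with random complex amplitudes, as was also proposed in \cite{FZ}. The eigenvalues then spread over a two-dimensional region. Goldsheid and Khoruzhenko \cite{GK} proved for such tridiagonal matrices that the limiting distribution exists and obeys \eqref{thouless}. The distribution itself has been studied by perturbation theory and numerically, see \cite{DJZ} for the chain with random phases and \cite{HuN} for band matrices with longer jumps. A closed formula for a planar density was obtained in \cite{KM} for a continuum model, the Zakharov--Shabat operator with white noise, where by symmetry it depends only on $\operatorname{Im}E$.

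This leaves the problem of finding a non-Hermitian counterpart of Dyson's solution: a lattice chain with independent complex hoppings in both directions whose two-dimensional density of states can be computed exactly. We have found no such chain in the literature, even with nearest-neighbour hopping. The main goal of this work is to solve a family of them, of arbitrary band width.

Let us describe the model. Take $a,b,c>0$ with $a+b+c=1$, and let $p_n\in\C$ be independent random variables with the distribution
\begin{equation}\label{law}
B^{-1}|p|^{2a-2}|1-p|^{2b-2}\,\dd^2p ,
\end{equation}
where $\dd^2p$ is the Lebesgue measure and $B$ is the normalizing constant. For coprime integers $l,m\geq1$ we put $L=l+m$ and consider the equation
\begin{equation}\label{model}
(H\psi)_n:=p_n\psi_{n+m}+(1-p_n)\psi_{n-l}=E\psi_n .
\end{equation}
By $H_N$ we denote the $N\times N$ matrix obtained by restricting $H$ to the sites $1,\dots,N$. The transfer matrix $T_n\in\GL(L,\C)$ maps $(\psi_{n-l},\dots,\psi_{n+m-1})$ to $(\psi_{n-l+1},\dots,\psi_{n+m})$. The Lyapunov exponents $\gamma_1\geq\dots\geq\gamma_L$ are defined by the almost sure limits
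\[
\gamma_1+\dots+\gamma_k=\lim_{n\to\infty}\frac1n\log\big\|{\wedge^k}(T_n\cdots T_1)\big\| .
\]

The answer is built from one special function. For $w_1,\dots,w_L\in(0,1)$ set
\begin{equation}\label{G}
G(z)=\int_{\C^{L-1}}\prod_{j=1}^L|1-r_j|^{-2w_j}\prod_{j=1}^{L-1}\frac{\dd^2r_j}{\pi|r_j|^2},
\qquad r_1r_2\cdots r_L=z,
\end{equation}
and
\begin{equation}\label{tau}
\tau_k(z)=\det\big(\theta^i\bar\theta^jG(z)\big)_{i,j=0}^{k-1},\qquad \tau_0=1,
\qquad\theta=z\partial_z,\quad\bar\theta=\bar z\partial_{\bar z}.
\end{equation}
Given a symmetric function $\Phi$ of the $w_j$, we take $m$ of its arguments equal to $\alpha$ and the other $l$ equal to $\beta$, and write
\[
\cD\Phi:=\left(\frac1l\frac{\partial\Phi}{\partial\beta}-\frac1m\frac{\partial\Phi}{\partial\alpha}\right)\bigg|_{\alpha=a,\ \beta=1-b}.
\]
We shall prove that the eigenvalues of $H_N$ have, almost surely, the limiting density
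\begin{equation}\label{main}
\rho(E)=\frac{L}{\pi|E|^2}\,\cD\,\frac{\tau_{m+1}(z)\,\tau_{m-1}(z)}{\tau_m(z)^2},\qquad z=E^L .
\end{equation}
For that we evaluate an integral over the Grassmannian, formula \eqref{key}, and show that its integrand is an invariant measure of the transfer matrices. This gives all Lyapunov exponents, formula \eqref{lyap}, from which \eqref{main} is deduced. After that we write out the nearest-neighbour case and the analogue of \eqref{dyson}.

\section{Beta distribution over the complex numbers}\label{sec:beta}

For $s-s'\in\Z$ denote $\bG(s|s')=\Gamma(s)/\Gamma(1-s')$ and $\bG(s)=\bG(s|s)$. The complex beta integral \cite{GGV} reads
\begin{equation}\label{beta}
\int_\C r^s\bar r^{s'}|1-r|^{-2w}\frac{\dd^2r}{\pi|r|^2}=\bG(s|s')\,\bG(1-w)\,\bG(w-s'|w-s),
\qquad 0<\re\frac{s+s'}2<\re w<1 .
\end{equation}
In particular, $B=\pi\bG(a)\bG(b)\bG(c)$. A fractional linear substitution turns this case of \eqref{beta} into the star-triangle relation (see, e.g., \cite[Section~2]{SS}). For three pairwise non-proportional affine functions $\ell_i(\xi)=x_i\xi+y_i$ and $\{ij\}=x_iy_j-x_jy_i$ it has the form
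\begin{equation}\label{STR}
\int_\C|\ell_1|^{2a-2}|\ell_2|^{2b-2}|\ell_3|^{2c-2}\,\dd^2\xi
=B\,|\{23\}|^{-2a}|\{13\}|^{-2b}|\{12\}|^{-2c}.
\end{equation}

It is convenient to pass to the variables $t_n=1-1/p_n$, which have the density $B^{-1}|t|^{2b-2}|1-t|^{2c-2}$. Equation \eqref{model} becomes
\begin{equation}\label{rec}
\psi_{n+m}=t_n\psi_{n-l}+(1-t_n)E\psi_n .
\end{equation}
Hence $|\det T_n|=|t_n|$, and $\log\|T_n^{\pm1}\|$ are integrable. By \eqref{beta} the moment $\mathbb E|t|^{2s}$ is proportional to $\bG(a-s)\bG(b+s)$. With $\lambda(s)=\frac{\dd}{\dd s}\log\bG(s)=\lambda(1-s)$ this gives
\begin{equation}\label{kappa}
\kappa:=\mathbb E\log|t|=\frac{\lambda(b)-\lambda(a)}2,\qquad
\sigma^2:=\operatorname{Var}\log|t|=\frac{\lambda'(a)+\lambda'(b)}4 .
\end{equation}

Consider now the function \eqref{G}, allowing complex $w_j$ with $0<\re w_j<1$. It is a multiplicative convolution, so its Mellin transform is
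\[
M(s,s'):=\int_\C z^s\bar z^{s'}G(z)\frac{\dd^2z}{\pi|z|^2}
=\prod_{j=1}^L\bG(s|s')\bG(1-w_j)\bG(w_j-s'|w_j-s),
\]
with absolute convergence for $0<\re\frac{s+s'}2<\min\re w_j$. Therefore $G$ is locally integrable on $\C\setminus\{0\}$, and as a distribution it is holomorphic in the $w_j$. It is also symmetric in them. If all $\re w_j>\frac12$, the points $(s,s')$ and $(s+1,s')$ fit together in the domain of convergence. The relation $M(s+1,s')\prod_j(1-w_j+s)=s^LM(s,s')$ then means that
\begin{equation}\label{ode}
\theta^LG=z\prod_{j=1}^L(\theta+w_j)\,G .
\end{equation}
By analytic continuation this holds for all admissible $w_j$. Equation \eqref{ode} is elliptic for $z\neq0,1$, so $G$ is real analytic there. Differentiating \eqref{ode}, we see that the same is true of $\partial G/\partial w_j$.

If all $\re w_j<\frac12$, the Stirling estimate $M=O\big(|s|^{2\sum\re w_j-2L}\big)$ makes the inverse Mellin transform absolutely convergent:
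\[
G(z)=\sum_{N\in\Z}\int_{\varepsilon-{\rm i}\infty}^{\varepsilon+{\rm i}\infty}
M\big(s+\tfrac N2,s-\tfrac N2\big)\,z^{-s-N/2}\bar z^{-s+N/2}\frac{\dd s}{2\pi{\rm i}},
\qquad 0<\varepsilon<\min\re w_j .
\]
For $|z|<1$ we close each contour to the left. The poles of $M$ on that side lie at $(-n,-n')$ with $n,n'\in\Z_{\geq0}$. Summing the residues, we obtain
\begin{equation}\label{series}
G(z)=\operatorname*{Res}_{s=0}\ |z|^{-2s}F_s(z)F_s(\bar z)\prod_{j=1}^L\bG(s)\bG(1-w_j)\bG(w_j-s),
\qquad F_s(z)=\sum_{n=0}^\infty z^n\prod_{j=1}^L\frac{(w_j-s)_n}{(1-s)_n},
\end{equation}
and the restriction $\re w_j<\frac12$ is again removed by analyticity. So far these statements hold for almost all $z$. In Section~\ref{sec:smooth} we shall see that the integral \eqref{G} is finite and smooth for $z\neq0,1$, so that they hold pointwise.

Thus $G$ is a hypergeometric function of the complex field. Formulas \eqref{ode} and \eqref{series} are a case, with coinciding exponents, of the general results of Neretin \cite{Ner}.

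\section{General Grassmannian integral}

Fix $1\leq k\leq L-1$ and real $w_j\in(0,1)$, extended periodically, $w_{j+L}=w_j$. We consider sequences of column vectors
\[
v=(v_j)_{j\in\Z},\qquad v_j\in\C^k,\qquad v_{j+L}=Xv_j,\qquad X\in\GL(k,\C),
\]
which span $\C^k$, and attach to them the determinants
\[
\Delta_j=\det(v_{j-k+1},\dots,v_j),\qquad
D_j=\det\begin{pmatrix}v_{j-k+1}&\cdots&v_j&v_{j+1}\\1&\cdots&1&1\end{pmatrix},\qquad R_j=\frac{D_j}{\Delta_j}.
\]
The shift $j\to j+L$ multiplies $\Delta_j$ and $D_j$ by $\det X$. Since $k+1\leq L$, none of them vanishes identically for any fixed $X$. For fixed $X$ define the measure
\begin{equation}\label{mu}
\dd\mu_w(v)=\prod_{j=1}^L|R_j|^{-2w_j}\frac{\dd^{2k}v_j}{|\Delta_j|^2}.
\end{equation}
It does not change if the product is taken over any other $L$ consecutive values of $j$. It is also preserved by the action $(v,X)\to(gv,gXg^{-1})$ of $\GL(k,\C)$.

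To divide by the volume of this group we use a cutoff. Let $\dd g=|\det g|^{-2k}\dd^{2k^2}g$ be the Haar measure. Choose a smooth compactly supported function $\varphi_0\geq0$ on positive definite matrices, invariant under unitary conjugation, with $\int\varphi_0(gg^*)\dd g=1$. By the Cayley--Hamilton theorem $v_1,\dots,v_{kL}$ already span $\C^k$. Therefore
\begin{equation}\label{cutoff}
\varphi(v):=\varphi_0(A),\qquad A=\sum_{j=1}^{kL}v_jv_j^*,\qquad\text{satisfies}\quad\int\varphi(gv)\,\dd g=1 .
\end{equation}
Our integral is
\[
f(X)=\int\varphi\,\dd\mu_w,\qquad Z_k(z)=f(z\cdot1).
\]

For $X=z\cdot1$ the orbits of $\GL(k,\C)$ are the points of the Grassmannian ${\rm Gr}(k,L)$, namely the row spans of the matrices $(v_1,\dots,v_L)$. The image $\nu_w$ of $\varphi\mu_w$ is an absolutely continuous measure on ${\rm Gr}(k,L)$ of total mass $Z_k(z)>0$. Any other function $\varphi'\geq0$ with $\int\varphi'(gv)\dd g=1$ gives the same $\nu_w$. Indeed, for an invariant function $h\geq0$ the expression $\iint h(v)\varphi(v)\varphi'(gv)\,\dd g\,\dd\mu_w$ is symmetric in $\varphi$ and $\varphi'$.

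First we integrate $f(X)$ against a function $h(X)\geq0$ which depends only on the eigenvalues $z_1,\dots,z_k$ of $X$. This is done by three changes of variables.

Put $g=(v_{1-k},\dots,v_0)$. Since $X=(v_{L-k+1},\dots,v_L)g^{-1}$, for fixed $v_1,\dots,v_L$ the Haar measure $\dd X$ equals $\dd g$. Next write $v_j=\sum_{i=1}^kq_{i,j}v_{j-i}$, successively for $j=1,\dots,L$. We have $\dd^{2k}v_j=|\Delta_{j-1}|^2\prod_i\dd^2q_{i,j}$ and $\Delta_j=\pm q_{k,j}\Delta_{j-1}$, so that
\[
\dd X\prod_{j=1}^L\frac{\dd^{2k}v_j}{|\Delta_j|^2}=\dd g\,\dd P,\qquad
\dd P:=\prod_{j=1}^L\frac{\dd^2q_{1,j}\cdots\dd^2q_{k,j}}{|q_{k,j}|^2}.
\]
Here $P=1-\sum_iq_iS^i$, with $(Sy)_j=y_{j-1}$, is the $L$-periodic difference operator which annihilates the components of $v$. The $z_i$ are its Floquet multipliers. Subtracting from the last column of $D_j$ the corresponding combination of the other columns, we find $R_j=(P\mathbf1)_{j+1}$, where $\mathbf 1$ is the constant sequence. The group acts only on $g$, so by \eqref{cutoff} the integration over $g$ removes $\varphi$.

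The second change of variables is the factorization
\[
P=(1-u_kS)\cdots(1-u_1S),\qquad u_{i,j+L}=u_{i,j},\qquad z_i=\prod_{j=1}^Lu_{i,j}.
\]
A generic $P$ has exactly $k!$ such factorizations. They correspond to the flags in $\ker P$ invariant under the monodromy, that is, to the orderings of the multipliers.

To find the Jacobian, write $P=Q(1-u_1S)$ and take $y\neq0$ with $y=u_1Sy$. Denoting variations by dots, we have $\dot Py=-Q(y\dot u_1/u_1)$, or
\[
\dot q_{k,j}+\sum_{i<k}\dot q_{i,j}\frac{y_{j-i}}{y_{j-k}}=\frac{\big(Q(y\dot u_1/u_1)\big)_j}{y_{j-k}} .
\]
The right-hand side does not contain $\dot Q$, and for fixed $u_1$ the map $\dot Q\to(\dot q_1,\dots,\dot q_{k-1})$ is unipotent. Hence the Jacobian with respect to the coefficients of $Q$ and $\log u_{1,j}$ is the product of $\prod_jy_j/y_{j-k}=z_1^k$ and the determinant of $Q$ on the space of sequences with multiplier $z_1$. On this space $\det(1-u_iS)=1-z_i/z_1$, so the Jacobian equals $z_1\prod_{i>1}(z_1-z_i)$. The factor $z_1$ cancels in $\dd P$, because $\prod_jq_{k,j}$ is $\pm z_1$ times the same product for $Q$. By induction on $k$,
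\[
\dd P=|V(z_1,\dots,z_k)|^2\prod_{i,j}\frac{\dd^2u_{i,j}}{|u_{i,j}|^2},\qquad V(z_1,\dots,z_k)=\prod_{i<i'}(z_i-z_{i'}).
\]

Finally, define periodic sequences $y_0=\mathbf1$, $y_i=(1-u_iS)y_{i-1}$, and put $r_{i,j}=u_{i,j}\,y_{i-1,j-1}/y_{i-1,j}$. This substitution is triangular in $i$. It preserves the measure $\prod\dd^2u_{i,j}/|u_{i,j}|^2$ and the products $z_i$. Since $y_{i,j}=(1-r_{i,j})y_{i-1,j}$, we get $(P\mathbf1)_j=\prod_i(1-r_{i,j})$. The integral now splits into $k$ copies of \eqref{G}:
\begin{equation}\label{push}
\int h(X)f(X)\,\dd X=\frac{\pi^{k(L-1)}}{k!}\int_{\C^k}h\big(\diag(z_i)\big)\,|V(z_1,\dots,z_k)|^2\prod_{i=1}^kG(z_i)\frac{\dd^2z_i}{|z_i|^2}.
\end{equation}
All integrands were non-negative, so no convergence assumption was needed.

For $X=z\cdot1$ and $w_j=0$ the measure \eqref{mu} comes from the form on the Grassmannian with poles along the cyclic minors, familiar from the theory of positroid varieties \cite{KLS}. Factorization into bidiagonal operators is a standard tool of the geometric Robinson--Schensted--Knuth correspondence \cite{NY}.

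\section{Convergence and smoothness}\label{sec:smooth}

Formula \eqref{push} describes $f$ on average, whereas we need its value at a scalar matrix. To extract this value we have to know that $f$ is smooth. We show that, as long as $X-1$ is invertible, the singularities of the integrand do not change with $X$.

Fix $i\in\Z$ and a covector $\eta$. In the coordinates $(v_{i-L+1},\dots,v_i,X)$ consider the holomorphic vector field
\begin{equation}\label{field}
\dot v_{i-L+1}=\dots=\dot v_i=0,\qquad\dot X=(v_{i+1}-v_i)\otimes\eta .
\end{equation}
For $i<j\leq i+L$ it gives $\dot v_j=\eta(v_{j-L})(v_{i+1}-v_i)$. Up to a power of $\det X$, each $\Delta_j$ or $D_j$ equals a determinant of the same kind whose first column has its index in $[i-L+1,i]$. If this determinant does not contain the column $i+1$, its variation is zero. Otherwise it contains both columns $i$ and $i+1$, and each column is varied by a multiple of their difference. Only the variation of the column $i+1$ then contributes, and it gives $\eta(v_{i+1-L})$ times the determinant. Thus the flow of \eqref{field} multiplies every $\Delta_j$ and $D_j$ by a non-vanishing holomorphic function.

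Take a point $(v,X_0)$ with $\det(X_0-1)\neq0$. The span of the differences $v_{i+1}-v_i$, $i\in\Z$, contains all $v_{j+L}-v_j=(X_0-1)v_j$, so it is the whole of $\C^k$. We can therefore choose $k^2$ fields \eqref{field} whose components $\dot X$ at this point form a basis of the space of matrices. Let $y$ be local coordinates on the fibre $X=X_0$, and move this fibre by the composition of the $k^2$ flows. We get local holomorphic coordinates $(y,X)$ in which each $\Delta_j$ and $D_j$ is a function of $y$ alone times a non-vanishing holomorphic factor. In these coordinates
\begin{equation}\label{product}
\dd\mu_w=\varrho(y)\,e(y,X)\,\dd^{2kL}y,
\end{equation}
where $\varrho\geq0$ and the function $e$ is smooth and positive.

The function $\varrho$ is locally integrable. To see this, apply \eqref{push} with a cutoff which is positive at the chosen point, taking for $h$ the indicator of the matrices with spectrum in a compact neighbourhood, inside $\C\setminus\{0\}$, of the spectrum of $X_0$. The right-hand side is finite because $G$ is locally integrable.

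When $X$ runs over a compact set, the support of $\varphi$ is compact as well. With a finite partition of unity, \eqref{product} allows us to differentiate under the integral sign any number of times. As a result, \emph{the function $f(X)$ is finite and infinitely differentiable for $\det(X-1)\neq0$}.

This holds on the whole open cube $0<w_j<1$. Consequently the functions $\log|R_j|$ are integrable, and we may differentiate in the $w_j$ too. For $k=1$ the substitution $r_j=v_{j+1}/v_j$ gives $Z_1=\pi^{L-1}G$, which proves the smoothness of $G$ promised in Section~\ref{sec:beta}.

\section{Evaluation of the Grassmannian integral}

Fix $z\neq0,1$. Let $\chi(X)\geq0$ be a smooth function of the coefficients of the characteristic polynomial of $X$, equal to $1$ near those of $z\cdot1$ and supported in a small neighbourhood of them. On the support of $\chi\varphi$ the vectors $v_1,\dots,v_{kL}$ are bounded. By the Cayley--Hamilton theorem the next $L$ vectors are bounded too, and hence so is $XAX^*$. Since $A^{-1}$ is bounded, $X$ is bounded. Thus
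\[
f_0(X)=\chi(X)\,|\det X|^{2-2k}f(X)
\]
is a smooth compactly supported function on matrices, invariant under unitary conjugation. Put
\[
F(z_1,\dots,z_k)=\int f_0\big(\diag(z_i)+Y\big)\,\dd Y,
\]
where $Y$ runs over the strictly upper triangular matrices.

In this section $C$ denotes various non-zero constants depending only on $k$ and $L$. The Schur decomposition gives, for any integrable function $\Phi$ invariant under unitary conjugation \cite[Chapter~15]{For},
\begin{equation}\label{schur}
\int\Phi(X)\,\dd^{2k^2}X=C\int|V(z_1,\dots,z_k)|^2\,\Phi\big(\diag(z_i)+Y\big)\,\dd Y\prod_i\dd^2z_i .
\end{equation}
Take $\Phi=hf_0$ and compare with \eqref{push}. We find that near $(z,\dots,z)$ the symmetrization of $F$ equals $C\prod_iG(z_i)$.

Let $\hat f_0$ be the Fourier transform of $f_0$ for the pairing $\re\operatorname{tr}XX'$. The annihilator of the strictly upper triangular matrices consists of the upper triangular ones. Hence $\int\hat f_0(\diag(y_i)+Y)\dd Y=C\hat F(y_1,\dots,y_k)$. Applying \eqref{schur} to the Fourier inversion formula, we get
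\[
f_0(z\cdot1)=C\int|V(y)|^2\hat F(y)\,{\rm e}^{{\rm i}\re(z\sum y_i)}\prod_i\dd^2y_i
=C\,V(\partial_{z_i})V(\partial_{\bar z_i})F\Big|_{z_1=\dots=z_k=z}.
\]
The last expression does not change when $F$ is symmetrized. Expanding both Vandermonde determinants, we see that
\[
V(\partial_{z_i})V(\partial_{\bar z_i})\prod_iG(z_i)\Big|_{z_i=z}=k!\det\big(\partial_z^i\partial_{\bar z}^jG\big)_{i,j=0}^{k-1}=k!\,|z|^{-k(k-1)}\tau_k(z).
\]
Since $f_0(z\cdot1)=|z|^{-2k(k-1)}Z_k(z)$, we come to the evaluation formula
\begin{equation}\label{key}
Z_k(z)=\int_{{\rm Gr}(k,L)}\dd\nu_w=C\,|z|^{k(k-1)}\,\tau_k(z),\qquad z\neq0,1,\quad 0<w_j<1 .
\end{equation}
In particular, $Z_k$ is symmetric in the $w_j$, and $\tau_1,\dots,\tau_{L-1}$ have no zeros in this domain.

The recovery of $f_0(z\cdot1)$ from $F$ is the classical limit formula of Gelfand and Naimark \cite{GN}. Determinants of the type \eqref{tau} appeared in the evaluation of two-dimensional fishnet diagrams \cite{DKO}, and their relation to the Toda equations is discussed in \cite{LS}. An integral over a Grassmannian also produces an exterior power in the geometric Langlands theory of Kloosterman and hypergeometric sheaves \cite{HNY,KY}. The argument of Section~\ref{sec:smooth} is an elementary version of the local triviality of Hecke correspondences used there.

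\section{Transformation rule for the measure}

From now on $X=z\cdot1$. For $t\neq0$ let $U_t$ be the transformation of sequences which replaces
\[
v_j\to v_{j+1}+t(v_j-v_{j+1}),\qquad j\equiv0\pmod L,
\]
and keeps the other vectors. We assume that $w_{-1}=1-b$ and $w_0=a$, and compute the image of $\mu_w$ when $t$ is distributed as in Section~\ref{sec:beta}.

Take the product in \eqref{mu} over $j=-1,\dots,L-2$. Its determinants contain only the columns from $-k$ to $L-1$, and among them only $v_0$ moves. Write $v_0=v_1+\xi e$, where the first component of $e$ equals $1$. Then $\dd^{2k}v_0=|\xi|^{2k-2}\dd^2\xi\,\dd^{2k-2}e$, and $U_t$ acts by $\xi\to\xi'=t\xi$.

The determinants $\Delta_1,\dots,\Delta_{k-1}$ and $D_0,\dots,D_{k-1}$ contain both $v_0$ and $v_1$, so they are proportional to $\xi$. The determinants $\Delta_0$ and $D_{-1}$ are affine in $\xi$, and the others do not depend on it. Hence $R_1,\dots,R_{L-2}$ are independent of $\xi$, and the factor $|\xi|^{2k-2}$ cancels. Write $D_0=\delta\xi$. Up to a factor independent of $\xi$, $w_{-1}$ and $w_0$, the measure is
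\begin{equation}\label{before}
|D_{-1}(\xi)|^{2b-2}\,|\Delta_{-1}|^{-2b}\,|\delta\xi|^{-2a}\,|\Delta_0(\xi)|^{2a-2}\,\dd^2\xi .
\end{equation}
The density of $\xi'$ for given $\xi$ equals $B^{-1}|\xi|^{2a}|\xi'|^{2b-2}|\xi-\xi'|^{2c-2}$. When we multiply \eqref{before} by it, the powers of $|\xi|$ cancel. What remains is the integrand of \eqref{STR} with $\ell_1=\Delta_0$, $\ell_2=D_{-1}$, $\ell_3=\xi-\xi'$.

It remains to find the bracket $\{12\}$. Introduce the vectors $\hat v_j=(v_j,1)$, $\hat e=(e,0)$, $\hat o=(0,1)$ in $\C^{k+1}$, and put $[x,y]=\det(\hat v_{1-k},\dots,\hat v_{-1},x,y)$. Up to signs,
\[
\Delta_0=[\hat o,\hat v_1+\xi\hat e],\qquad D_{-1}=[\hat v_{-k},\hat v_1+\xi\hat e],\qquad
\Delta_{-1}=[\hat o,\hat v_{-k}],\qquad\delta=[\hat e,\hat v_1].
\]
The three-term Pl\"ucker relation gives $\{12\}=\pm\Delta_{-1}\delta$. Integrating over $\xi$ and using $a+b+c=1$, we obtain
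\[
|D_{-1}(\xi')|^{-2a}\,|\Delta_{-1}|^{2a-2}\,|\delta\xi'|^{2b-2}\,|\Delta_0(\xi')|^{-2b}\,\dd^2\xi' .
\]
This is \eqref{before} with $a$ and $1-b$ interchanged. The same conclusion holds on the Grassmannian, because $U_t$ commutes with $\GL(k,\C)$, and so $\varphi\circ U_t$ may be used in place of $\varphi$. Thus
\begin{equation}\label{rule}
\mathbb E\,(U_t)_*\nu_w=\nu_{w'},\qquad w_{-1}=1-b,\quad w_0=a,
\end{equation}
where $w'$ is obtained from $w$ by interchanging $w_{-1}$ and $w_0$.

For $k=1$ this is a complex counterpart of the local stationarity property of random walks in a beta environment \cite{BRS}. Product measures conditioned on a total product, as in \eqref{G}, are known to be stationary for positive polymer models on a ring, see, e.g., \cite{CGS}.

\section{Lyapunov exponents}

Let $z=E^L\neq0,1$, and combine $k$ independent solutions of \eqref{model} into a vector $\psi_n\in\C^k$. Define $o_j\in\{-l,\dots,m-1\}$ by $o_j\equiv(j-1)l\pmod L$, and put
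\[
v^{(n)}_j=E^j\psi_{n+o_j}.
\]
This sequence has $X=z\cdot1$. Since $l$ and $L$ are coprime, one period of it lists the vectors $\psi_{n-l},\dots,\psi_{n+m-1}$ up to fixed factors. In particular, $v_0^{(n)}=\psi_{n-l}$ and $v_1^{(n)}=E\psi_n$, so by \eqref{rec} the map $U_{t_n}$ replaces $\psi_{n-l}$ by $\psi_{n+m}$. Choose $d$ with $dl\equiv1\pmod L$. Then $o_{j+d}\equiv o_j+1$, and the transfer matrix acts as
\begin{equation}\label{step}
v^{(n+1)}_j=E^{-d}\big(U_{t_n}v^{(n)}\big)_{j+d}.
\end{equation}

Now set $w_j=a$ if the residue of $jl$ modulo $L$ lies in $\{0,\dots,m-1\}$, and $w_j=1-b$ otherwise. For $j=0$ and $j=-1$ the residues are $0$ and $m$, so \eqref{rule} applies. After the interchange, $w'_j=a$ exactly for the residues $1,\dots,m$, which means that $w'_{j+d}=w_j$. Therefore the shift in \eqref{step} takes $\nu_{w'}$ back to $\nu_w$, and $\nu_w/Z_k$ is an invariant probability measure.

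Let the initial plane have this distribution, independently of the $t_n$, and consider $\Pi(v)=\Delta_0\Delta_1\cdots\Delta_{L-1}$. The shift by $d$ multiplies $\Pi$ by $z^{kd}$, which is compensated by the factor $E^{-d}$ in \eqref{step}. In the product $R_0\Pi=D_0\Delta_1\cdots\Delta_{L-1}$ the map $U_t$ multiplies each of the first $k$ factors by $t$ and keeps the others. Hence
\begin{equation}\label{increment}
\log\left|\frac{\Pi(v^{(n+1)})}{\Pi(v^{(n)})}\right|=k\log|t_n|+\log\big|R_0\big(v^{(n)}\big)\big|-\log\big|R_0\big(U_{t_n}v^{(n)}\big)\big| .
\end{equation}
This is a stationary integrable sequence. The mean of $\log|R_0|$ with respect to $\nu_w/Z_k$ is $-\frac12\partial\log Z_k/\partial w_0$, and likewise for $w'$. We have $w_0=a$ and $w_0'=1-b$. By the symmetry of $Z_k$, the mean of \eqref{increment} is therefore $k\kappa+\frac12\cD\log Z_k$.

On the other hand, $\Pi$ is homogeneous of degree $L$ in the Pl\"ucker coordinates of $v^{(n)}$. If $\omega_n$ is the vector of these coordinates, the sequence $\log|\Pi(v^{(n)})|-L\log\|\omega_n\|$ is stationary and finite, so after division by $n$ it tends to zero in probability. By the Oseledets theorem \cite{Os}, for almost every sequence $(t_n)$ we have $n^{-1}\log\|\omega_n\|\to\gamma_1+\dots+\gamma_k$, unless the initial vector lies in a certain proper subspace of $\wedge^k\C^L$. Such a subspace meets the Grassmannian in a set of measure zero, and $\nu_w$ is absolutely continuous. By the ergodic theorem, the mean of \eqref{increment} thus equals $L(\gamma_1+\dots+\gamma_k)$.

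Substituting \eqref{key}, we obtain the Lyapunov spectrum. \emph{For every $E\in\C$ with $E^L\neq0,1$,}
\begin{equation}\label{lyap}
\gamma_1+\dots+\gamma_k=\frac{k\kappa}L+\frac1{2L}\,\cD\log\big|\tau_k\big(E^L\big)\big|,\qquad k=1,\dots,L-1,
\end{equation}
\emph{and $\gamma_1+\dots+\gamma_L=\kappa$.} The last equality follows from $|\det T_n|=|t_n|$.

For $l=m=1$, real beta variables $0<p_n<1$ and real energies outside the spectrum, the invariant measure is the hypergeometric distribution of \cite{CL,ALP}, see also \cite[Section~8]{ST}. This is the closest predecessor of our solution, but the spectrum of that chain is real. A Lyapunov exponent given by the logarithmic derivative of a Bessel function was found in \cite{MTW}. For rotation invariant ensembles of real matrices, where the invariant measures are uniform, all exponents were computed in \cite{New}.

\section{Density of states}

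We still have to connect \eqref{lyap} with the eigenvalues of $H_N$. Set $\psi_n=0$ for $n\leq0$. The linear map which sends $(\psi_1,\dots,\psi_{N+m})$ to the $N$ values $(E\psi-H\psi)_n$ together with $\psi_{N+1},\dots,\psi_{N+m}$ has determinant $\det(E-H_N)$. If we keep $\psi_1,\dots,\psi_m$ in place of the last $m$ values, the map becomes triangular, with determinant $\pm p_1\cdots p_N$. Dividing one determinant by the other, we get
\begin{equation}\label{minor}
\det(E-H_N)=\pm p_1\cdots p_N\,\big\langle\omega,{\wedge^m}(T_N\cdots T_1)\,\omega\big\rangle,\qquad\omega=e_l\wedge\dots\wedge e_{L-1},
\end{equation}
where $e_0,\dots,e_{L-1}$ is the standard basis of $\C^L$. We need to show that for $E^L\neq0,1$ this matrix element grows as fast as the norm of the matrix.

With indices modulo $L$, put $K_i=e_i\otimes\eta_i$, where $\eta_i=e_i^*-Ee^*_{i+l}$. These are projections of rank one. By \eqref{rec}, for $n$ divisible by $L$,
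\begin{equation}\label{word}
T_n\cdots T_1=\big(1+(t_n-1)K_{n-1}\big)\cdots\big(1+(t_1-1)K_0\big).
\end{equation}
The Lie algebra $\mathfrak g$ generated by the $K_i$ is irreducible. Indeed, the $\eta_i$ have no common zero except the origin, so a non-zero invariant subspace contains some $e_i$. Since $K_{i-l}e_i=-Ee_{i-l}$, it contains all of them.

Moreover, $\mathfrak g=\mathfrak{gl}(L,\C)$. For $Y\in\mathfrak g$ the components of $Y$ in the eigenspaces of $\operatorname{ad}K_0$ belong to $\mathfrak g$, which gives $YK_0,K_0Y\in\mathfrak g$. So $x\otimes\eta_0\in\mathfrak g$ for all $x\in\mathfrak ge_0$. The subspace $\mathfrak ge_0$ is invariant, because $Yx=[Y,x\otimes\eta_0]e_0+\eta_0(Ye_0)x$. Hence $\mathfrak g$ contains all $x\otimes\eta_0$, and in the same way all $e_0\otimes\eta$. Their commutators $x\otimes\eta-\eta(x)K_0$, together with $K_0$, span all matrices.

Since $K_i$ has rank one, each factor of \eqref{word} acts on $\wedge^m\C^L$ as $1+(t-1)K_i^{\wedge}$, where $K_i^\wedge$ is the Lie algebra action. Every word of length $r$ in the $K_i^\wedge$ occurs in the expansion of the product once $n\geq rL$. The representation $\wedge^m\C^L$ of $\mathfrak{gl}(L,\C)$ is irreducible. By Burnside's theorem there is thus an $n_0$ such that the matrices ${\wedge^m}(T_{n_0}\cdots T_1)$, with all possible values of the $t_n$, span the whole matrix algebra.

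Fix the middle part $W={\wedge^m}(T_{N-n_0}\cdots T_{n_0+1})$ of the product in \eqref{minor}. The matrix element becomes a polynomial $Q_W$ in the remaining $2n_0$ variables $t_n$, of degree at most one in each. By the previous paragraph the linear map $W\to Q_W$ is injective. So the largest modulus $\|Q_W\|$ of a coefficient is at least a fixed multiple of $\|W\|$.

The distribution of $t$ gives mass $O(\varepsilon^{\varsigma})$, with $\varsigma=2\min(a,b,c)$, to any disc of radius $\varepsilon$ on the Riemann sphere. Hence $\mathbb P\big(|x+yt|\leq\varepsilon\max(|x|,|y|)\big)=O(\varepsilon^\varsigma)$ uniformly in $(x,y)\neq0$. Applying this to one variable after another, we get
\[
\mathbb P\big(|Q_W|\leq\varepsilon^{2n_0}\|Q_W\|\big)=O(\varepsilon^\varsigma).
\]
Take $\varepsilon={\rm e}^{-\sqrt N}$ and use the Borel--Cantelli lemma. Together with the trivial upper bound, this gives almost surely
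\begin{equation}\label{potential}
\lim_{N\to\infty}\frac1N\log|\det(E-H_N)|=u(E):=\mathbb E\log|p|+\gamma_1+\dots+\gamma_m .
\end{equation}
By Fubini's theorem, with probability one \eqref{potential} holds for almost all $E$.

Now we use \cite[Proposition~1.3]{GK} with the estimate that follows it there. If the limit \eqref{potential} exists almost everywhere and $N^{-1}\log\det(1+H_NH_N^*)$ is bounded, then $\frac1{2\pi}\nabla^2u$ is a probability measure, and the normalized eigenvalue counting measures converge to it weakly. The second condition holds almost surely by Hadamard's inequality
\[
\det(1+H_NH_N^*)\leq\prod_{n=1}^N\big(1+|p_n|^2+|1-p_n|^2\big)
\]
and the law of large numbers.

Since $\gamma_1+\dots+\gamma_m\geq m\kappa/L$, the potential $u$ is bounded below. So the limiting measure has no atoms, and the finitely many points with $E^L=0,1$ carry no mass. Away from them we substitute \eqref{lyap}, write $\nabla^2=4L^2|E|^{-2}\theta\bar\theta$, and use the Jacobi identity for the determinants \eqref{tau},
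\[
\theta\bar\theta\log|\tau_m|=\frac{\tau_{m+1}\tau_{m-1}}{\tau_m^2}.
\]
This brings us to our main result. \emph{For all coprime $l,m\geq1$ and all $a,b,c>0$ with $a+b+c=1$, the normalized eigenvalue counting measure of $H_N$ converges weakly, with probability one, to $\rho(E)\,\dd^2E$, where $\rho$ is given by \eqref{main}.} The density is real analytic for $E^L\neq0,1$. It is not identically zero, so its support is the whole plane.

For $l=m=1$ relation \eqref{potential} is contained in \cite{GK}. A few independent rows are used in a similar way, to bound elements of transfer matrices from below, in \cite{Han}.

\section{The nearest-neighbour chain ($l=m=1$)}

For $L=2$ we have $z=E^2$, $\cD=\partial_\beta-\partial_\alpha$, and
\[
G(z)=\frac1\pi\int_\C|r|^{2\beta-2}|1-r|^{-2\alpha}|r-z|^{-2\beta}\,\dd^2r .
\]
For $\alpha+\beta\neq1$ this is the integral evaluated by Dotsenko and Fateev \cite{DF}:
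\begin{gather}
G(z)=\bG(\alpha)\bG(\beta)\bG(1-\alpha-\beta)\,\big|{}_2F_1(\alpha,\beta;\alpha+\beta;1-z)\big|^2\nonumber\\
{}+\bG(1-\alpha)\bG(1-\beta)\bG(\alpha+\beta-1)\,\big|(1-z)^{1-\alpha-\beta}{}_2F_1(1-\alpha,1-\beta;2-\alpha-\beta;1-z)\big|^2.\label{gauss}
\end{gather}
The determinant $\tau_2$ is the Wronskian of the two solutions $G$ and $\bar\theta G$ of \eqref{ode}. Hence $(1-z)\theta\tau_2=(\alpha+\beta)z\tau_2$. It is real, and by \eqref{series} it tends to $-1$ as $z\to0$. Therefore $\tau_2=-|1-z|^{-2\alpha-2\beta}$, which is annihilated by $\cD$. Formulas \eqref{lyap} and \eqref{main} reduce to
\begin{equation}\label{chain}
\gamma_1(E)=\frac\kappa2+\frac{\cD G(E^2)}{4\,G(E^2)},\qquad
\rho(E)=\frac{4\,|1-E^2|^{2b-2a-2}}{\pi|E|^2}\,\frac{\cD G(E^2)}{G(E^2)^3},
\end{equation}
where $G$ is taken at $\alpha=a$, $\beta=1-b$.

Suppose that $a<b$. Then $a<b<1-a$, and $\kappa>0$ because $\lambda$ is strictly concave on $(0,1)$. As $z\to1$ the first term of \eqref{gauss} dominates, and $\cD G/G\to2\kappa$. So $\gamma_1\to\kappa$, in agreement with the exponents $\kappa$ and $0$ that one reads off from \eqref{rec} at $E=1$. For the density we get
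\[
\rho(E)\sim\frac{8\kappa}\pi\left(\frac{\bG(b)}{\bG(a)\bG(b-a)}\right)^2\big|1-E^2\big|^{2(b-a)-2},\qquad E\to\pm1 .
\]
For $a>b$ the second term dominates, and the same formula holds with $a$ and $b$ interchanged and $\kappa$ replaced by $-\kappa$. In particular, the density is not a function of $|E|$ alone.

\section{A planar Dyson singularity ($E\to0$)}

Return to general $l$, $m$ and put $x=-\log|z|^2=2L\big|\log|E|\big|$. Near $s=0$ the product of gamma functions in \eqref{series} equals
\[
s^{-L}\big(1+hs+O(s^2)\big),\qquad h=2L\Gamma'(1)-\sum_{j=1}^L\lambda(w_j),
\]
and $\cD h=4\sigma^2$ by \eqref{kappa}. Therefore
\[
G(z)=g(x)+O\big(|z|^{1/2}\big),\qquad g(x)=\frac{(x+h)^{L-1}}{(L-1)!}+O\big(x^{L-3}\big),
\]
where $g$ is a polynomial. The series \eqref{series} converges, so this estimate may be differentiated by $\theta$, $\bar\theta$ and in the parameters.

On functions of $x$ both $\theta$ and $\bar\theta$ act as $-\dd/\dd x$. Up to a positive power of $|z|$, then, $\tau_k$ is the Wronskian of the polynomials $g,g',\dots,g^{(k-1)}$, whose degrees are distinct. It equals $C(x+h)^{k(L-k)}\big(1+O(x^{-2})\big)$, where $C\neq0$ does not depend on the $w_j$. Hence
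\[
\cD\log|\tau_k|=\frac{4\sigma^2k(L-k)}x+O\big(x^{-2}\big).
\]
Apart from exponentially small terms, the right-hand side is a rational function of $x$, so it may be differentiated too. Formulas \eqref{lyap} and \eqref{main} now give, as $E\to0$,
\begin{equation}\label{planar}
\gamma_k(E)=\frac\kappa L+\frac{(L+1-2k)\,\sigma^2}{L^2\big|\log|E|\big|}+O\left(\frac1{\log^2|E|}\right),\qquad
\rho(E)\sim\frac{lm\,\sigma^2}{\pi L^2\,|E|^2\,\big|\log|E|\big|^3}.
\end{equation}
The fraction of eigenvalues in the disc $|E|<\varepsilon$ thus decays as $\log^{-2}\varepsilon$, exactly as for the interval $|E|<\varepsilon$ in \eqref{dyson}. The Lyapunov exponents merge at the band centre and become equally spaced as they approach it.

\section{Conclusion}

We have computed the density of states in the complex plane and the whole Lyapunov spectrum for the non-Hermitian chains \eqref{model}, at any band width and for all parameters of the distribution \eqref{law}. As in Dyson's model, the solution depends on a special choice of the disorder. Here it is the choice for which one step of the transfer matrix is a star-triangle transformation. We have not proved anything for other distributions. Still, the coefficients in \eqref{planar} contain only the mean and the variance of $\log|t_n|$, and it is natural to ask whether these asymptotics are universal.

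Another question concerns the limit of large $l$ and $m$. The chain \eqref{model} is a directed hopping model on the square lattice wrapped on a cylinder. The asymptotics of the determinants $\tau_k$ for $k$ and $L$ large should therefore describe the corresponding model on the plane.

Finally, the transformation rule \eqref{rule} uses only the star-triangle and Pl\"ucker relations, which have analogues over the real and $p$-adic numbers. The limit formula leading to \eqref{key} takes a different form for these fields, and the evaluation of the corresponding Grassmannian integrals requires a separate analysis.

\end{document}
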